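\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\Bb{{\mathbf B}}
\def\Gb{{\mathbf G}}
\def\Lb{{\mathbf L}}
\def\Pb{{\mathbf P}}
\def\Tb{{\mathbf T}}
\def\Ub{{\mathbf U}}
\def\Xb{{\mathbf X}}
\def\Yb{{\mathbf Y}}
\def\Zb{{\mathbf Z}}
\def\BC{{\mathcal B}}
\def\OC{{\mathcal O}}
\def\LC{{\mathcal L}}

\begin{document}

\title[Two affineness theorems]{Short proofs of two affineness theorems\\
for Deligne-Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Deligne-Lusztig variety $\Xb(w)$ is known to be affine when $w$ has minimal
length in its twisted class (Orlik-Rapoport, He), and when a twisted power of
$w$ in the braid monoid is divisible by the longest element
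(Bonnaf\'e-Rouquier). We give short uniform proofs of both theorems. The first
comes from the fact that no linear hyperplane separates the sum of two vectors
from both of them. The second is obtained by composing affine morphisms.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Gb$ is a connected reductive group over an algebraic closure of
a finite field, and $F:\Gb\to\Gb$ is an isogeny some power of which is a
Frobenius endomorphism. Choose a Borel subgroup $\Bb$ and a maximal torus
$\Tb\subset\Bb$, both stable under $F$. They determine a Weyl group $W$ on
which $F$ acts, with simple reflections $S$ and length function $\ell$. Put
$\BC=\Gb/\Bb$. The {\it Deligne-Lusztig variety} of $w\in W$ is
$$\Xb(w)=\{g\Bb\in\BC \mid g^{-1}F(g)\in\Bb w\Bb\}.$$

Deligne and Lusztig showed that $\Xb(w)$ is affine as soon as a certain system
of linear inequalities has a solution, which is the case over large enough
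finite fields \cite[9.6, 9.7]{DL}. Over any finite field, $\Xb(w)$ is
quasi-affine \cite{Ha}, and it is affine for Coxeter elements
\cite[Corollary 2.8]{Lu}. Orlik and Rapoport \cite[\S 5]{OR} proved the next
theorem for split classical groups, and He \cite[Theorem 1.3]{He2} proved it
in general.

\begin{thmA}[Orlik-Rapoport, He]
Let $w\in W$ satisfy $\ell(y^{-1}wF(y))\ge\ell(w)$ for all $y\in W$. Then
$\Xb(w)$ is affine.
\end{thmA}

The second theorem involves the braid monoid $B^+$. Its generators are the
$\underline{x}$ for $x\in W$, and its relations are $\underline{1}=1$ and
$\underline{x}\,\underline{x'}=\underline{xx'}$ whenever
$\ell(xx')=\ell(x)+\ell(x')$. For $I\subset S$, we write $w_I$ for the longest
element of the subgroup $W_I=\langle I\rangle$. The following is the main
result of \cite{BR}.

\begin{thmB}[Bonnaf\'e-Rouquier]
Suppose that $I\subset S$ is $F$-stable, that $w\in W_I$, and that
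$$\underline{w}\;\underline{F(w)}\cdots\underline{F^{d-1}(w)}\in
\underline{w_I}\,B^+$$
for some $d\ge1$. Then $\Xb(w)$ is affine.
\end{thmB}

This note proves both theorems, independently of each other, from textbook
facts on reductive groups.

\medskip

The earlier proofs of Theorem A rest on the structure theory of minimal length
elements. They reduce to elliptic classes and then move $w$ by cyclic shifts
to a special representative. In \cite{OR,He2}, the inequalities of Deligne and
Lusztig are solved for these representatives type by type. In \cite{BR},
Theorem B is applied to a ``good'' representative; see also \cite{HL} for a
finer result. The necessary theorems on cyclic shifts and good elements were
first checked case by case \cite{GM,GP,GKP,He1}. He and Nie \cite{HN} later
proved them uniformly, using a gradient flow, length formulas attached to
eigenspaces and an induction on $W$.

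None of this theory is needed here. The system of Deligne and Lusztig consists
of two groups of inequalities. Our observation is that, for $w$ of minimal
length, one group implies the other (Proposition~\ref{prop:min}). The proof is
a single count of hyperplanes, and what it shares with \cite{HN} is the
reading of the length of a conjugate as a distance between chambers. To make
the argument complete, we also reprove the criterion of Deligne and Lusztig
(Proposition~\ref{prop:DL}).

For Theorem B, we keep from \cite{BR} the embedding of $\Xb(w)$ in a variety
of sequences of flags. In \cite{BR} one first reduces to a Levi subgroup, then
writes this variety as the quotient of a torus bundle, and finally identifies
the bundle with a product by constructing mutually inverse maps; the method is
adapted to parabolic subgroups in \cite{DM}. We replace these three steps by
the remark that forgetting the last flag is an affine morphism.

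\medskip

Finally, Brosnan, Hong and Lee \cite{BHL} have announced that $\Xb(w)$ is
affine for every $w$, by means of ample divisors on Bott-Samelson resolutions.
We do not rely on this, for the following reason. According to the
introduction of \cite{BHL}, the same argument proves that
$\{g\Bb\mid g^{-1}sg\in\Bb w\Bb\}$ is affine for every regular semisimple
$s\in\Gb$, and that statement has a counterexample. In $\mathrm{SL}_4$, take
the matrices with $2\times2$ blocks
$$\dot w=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
s=\dot w\begin{pmatrix}1&A\\0&1\end{pmatrix},\qquad
g=\begin{pmatrix}h&0\\0&h\end{pmatrix},$$
where $h\in\mathrm{SL}_2$ and $A=\mathrm{diag}(a,b)$. The characteristic
polynomial $(t^2-at+1)(t^2-bt+1)$ of $s$ is separable for general $a,b$. As
$g$ commutes with $\dot w$, we have $g^{-1}sg\in\dot w\Bb$ for all $h$, and
the points $g\Bb$ form a complete curve. This example does not concern
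$\Xb(w)$ itself, and we make no claim about $\Xb(w)$ for arbitrary $w$.

\section{Preliminaries}

\noindent{\bf Bruhat cells.}
Let $\Ub$ be the unipotent radical of $\Bb$, let $\dot x\in N_\Gb(\Tb)$
represent $x\in W$, and put
$\OC(x)=\{(g\Bb,h\Bb)\in\BC^2\mid g^{-1}h\in\Bb x\Bb\}$. The closure of
$\Bb w\Bb$ is the union of the $\Bb v\Bb$ with $v\le w$ in the Bruhat order.
When $\ell(wx)=\ell(w)+\ell(x)$, one has
\begin{gather}
\OC(w)\times_\BC\OC(x)\xrightarrow{\ \sim\ }\OC(wx),\label{eq:O}\\
\dot w\Ub\dot x\subset\Ub\dot w\dot x\Ub,\qquad\text{and}\qquad
\Bb v\Bb\dot x\subset\bigcup_{z<wx}\Bb z\Bb\quad\text{for }v<w.
\label{eq:cells}
\end{gather}
The map \eqref{eq:O} forgets the middle flag \cite[1.2]{DL}. The first
inclusion in \eqref{eq:cells} holds because each root $\alpha$ of $\Ub$
satisfies $w\alpha>0$ or $x^{-1}\alpha>0$. For the second, $\Bb v\Bb\dot x$ is
covered by the cells $\Bb v'x\Bb$ with $v'\le v$, and $v'x$ is given by a
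proper subword of a reduced word for $wx$.

\medskip

\noindent{\bf Weights.}
Let $\Lambda$ be the character group of $\Tb$, or equivalently of $\Bb$, and
let $C\subset\Lambda\otimes\mathbb{R}$ be the open dominant chamber, the
positive roots being those of $\Ub$. The chambers $zC$ and $z'C$ are separated
by exactly $\ell(z^{-1}z')$ reflecting hyperplanes. Write $\chi\succ\chi'$ if
$\chi-\chi'$ is a non-empty sum of positive roots. Then
\begin{equation}\label{eq:order}
z\nu\succ z'\nu\qquad\text{if $z<z'$ and $\nu\in\Lambda\cap C$},
\end{equation}
as one sees by reducing to the case where $z'z^{-1}$ is a reflection.

Put $F^*\lambda=\lambda\circ F$. Since $F$ stabilizes $\Tb$ and $\Bb$, we have
\begin{equation}\label{eq:F}
F^*(C)=C\qquad\text{and}\qquad F^*\circ F(y)=y\circ F^*\quad(y\in W).
\end{equation}
Some power $(F^*)^m$ is a scalar $c>1$. For any $w\in W$, the map
$(w^{-1}F^*)^m$ then lies in $cW$ and fixes no non-zero vector. Hence $F^*-w$
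is invertible on $\Lambda\otimes\mathbb{R}$.

For $\mu\in\Lambda$, let $\LC(\mu)$ be the line bundle on $\BC$ whose local
sections are the functions $\varphi$ on $\Gb$ with
$\varphi(gb)=\mu(b)\varphi(g)$ for $b\in\Bb$. It is ample when $\mu\in C$
\cite[II.4.4]{Ja}.

\medskip

\noindent{\bf Affine morphisms.}
Closed immersions are affine morphisms, and affine morphisms are stable under
composition and base change. We also need the following standard fact.

\begin{lemma}\label{lem:aff}
Let $\Pb$ be a parabolic subgroup of $\Gb$. A $\Gb$-equivariant morphism of
varieties $\pi:\Yb\to\Gb/\Pb$ is affine if its fibre $\Yb_0$ over the base
point is affine.
\end{lemma}

\begin{proof}
The translates $\Omega$ of the big cell form an affine open cover of
$\Gb/\Pb$. Over each of them $\Gb\to\Gb/\Pb$ has a section $\sigma$, and
$(z,y)\mapsto\sigma(z)y$ is an isomorphism
$\Omega\times\Yb_0\to\pi^{-1}(\Omega)$.
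\end{proof}

\section{Proof of Theorem B}

Let $\Pb=\Bb W_I\Bb$, with Levi subgroup $\Lb\supset\Tb$. We show that the
projection $\pi:\Xb(w)\to\Gb/\Pb$ is an affine morphism with finite image.

Write $\OC(x_1,\dots,x_r)$ for the variety of $(p_0,\dots,p_r)\in\BC^{r+1}$
such that $(p_{i-1},p_i)\in\OC(x_i)$ for all $i$. By hypothesis,
$\underline{w}\cdots\underline{F^{d-1}(w)}=
\underline{w_I}\,\underline{a_1}\cdots\underline{a_r}$ for some $a_i\in W$. We
factor $\pi$ as
\begin{align*}
\Xb(w)&\xrightarrow{\ (a)\ }\OC(w,F(w),\dots,F^{d-1}(w))
\xrightarrow{\ (b)\ }\OC(w_I,a_1,\dots,a_r)\\
&\xrightarrow{\ (c)\ }\OC(w_I)\xrightarrow{\ (d)\ }\Gb/\Pb,
\end{align*}
where the first two maps are those of \cite{BR}. Each of the four is affine.

\begin{itemize}
\item[$(a)$] This is $p\mapsto(p,F(p),\dots,F^d(p))$, an isomorphism onto the
closed subvariety given by the equations $p_i=F(p_{i-1})$.

\item[$(b)$] The two sequences are joined by defining relations of $B^+$. By
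\eqref{eq:O}, each relation gives an isomorphism that preserves $p_0$.

\item[$(c)$] This map forgets the last flag $r$ times. Each step is a base
change of a first projection $\OC(a_i)\to\BC$. That projection is affine by
Lemma~\ref{lem:aff}, since its fibre $\Bb a_i\Bb/\Bb$ is an affine space.

\item[$(d)$] This is $(g\Bb,h\Bb)\mapsto g\Pb$. Its fibre over the base point
is the variety $\Lb/\Tb$ of pairs of opposite Borel subgroups of $\Lb$. The
quotient of an affine group by a torus is affine \cite[8.21]{Bo}, so
Lemma~\ref{lem:aff} applies again.
\end{itemize}

If $g\Bb\in\Xb(w)$, then $g^{-1}F(g)\in\Bb w\Bb\subset\Pb$, so $\pi$ takes its
values in the finite set $(\Gb/\Pb)^F$. Thus $\Xb(w)$ is the disjoint union of
finitely many fibres of $\pi$, each closed and affine. This proves
Theorem~B.\qed

\section{Proof of Theorem A}

Call a weight {\it regular} if it lies on no reflecting hyperplane. Since
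$F^*-w$ is invertible, $(F^*-w)^{-1}(C)$ is a non-empty open cone, so it
contains a regular $\lambda\in\Lambda$. Fix any such $\lambda$, and define
$x\in W$ and $\mu\in\Lambda$ by
$$\lambda\in xC,\qquad \mu=F^*\lambda-w\lambda\in C.$$
Theorem A is the conjunction of the next two propositions.

\begin{proposition}\label{prop:min}
If $\ell(y^{-1}wF(y))\ge\ell(w)$ for all $y\in W$, then
$\ell(wx)=\ell(w)+\ell(x)$.
\end{proposition}

\begin{proof}
Write $x=F(y)$. By \eqref{eq:F},
$$\mu\in C,\qquad w\lambda\in wxC,\qquad \mu+w\lambda=F^*\lambda\in yC.$$
No linear hyperplane separates the sum of two vectors from both of them. So
the reflecting hyperplanes separating $C$ from $wxC$ are the disjoint union of
those separating $C$ from $yC$ and those separating $yC$ from $wxC$. Therefore
$$\ell(wx)=\ell(y)+\ell(y^{-1}wF(y))\ge\ell(x)+\ell(w).$$
The opposite inequality always holds.
\end{proof}

The second proposition is the criterion of \cite[9.6, 9.7]{DL}. As there, we
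exhibit $\Xb(w)$ as the non-vanishing locus of a section of $\LC(\mu)$. We
write the section explicitly, as a generalized minor in the sense of
\cite{FZ}.

\begin{proposition}[Deligne-Lusztig]\label{prop:DL}
If $\ell(wx)=\ell(w)+\ell(x)$, then $\Xb(w)$ is affine.
\end{proposition}

\begin{proof}
Put $\nu=x^{-1}\lambda\in C$, and let $e$ be a highest weight vector in the
simple $\Gb$-module of highest weight $\nu$. The weight space of weight
$wx\nu=w\lambda$ is spanned by $\dot w\dot xe$. Define a regular function $f$
on $\Gb$ by letting $f(g)\,\dot w\dot xe$ be the component of $g\dot xe$ in
this weight space.

The group $\Ub$ fixes $e$, and changes any weight vector only by terms of
higher weight. So the first inclusion in \eqref{eq:cells} gives $f=1$ on
$\Ub\dot w\Ub$. Taking the action of $\Tb$ into account, we get
\begin{equation}\label{eq:open}
f(b\dot wb')=(w\lambda)(b)\,\lambda(b')\qquad(b,b'\in\Bb).
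\end{equation}
Now let $g\in\Bb v\Bb$ with $v<w$. By the second inclusion,
$g\dot x\in\Bb z\Bb$ for some $z<wx$. All weights occurring in $g\dot xe$ are
then $\succeq z\nu$, and $z\nu\succ wx\nu$ by \eqref{eq:order}. Hence
\begin{equation}\label{eq:boundary}
f=0\quad\text{on }\Bb v\Bb\qquad(v<w).
\end{equation}

The variety $\Zb=\bigcup_{v\le w}\Xb(v)$ is closed in $\BC$, hence projective.
On its inverse image in $\Gb$, consider the function
$\varphi(g)=f(g^{-1}F(g))$. By \eqref{eq:open} and \eqref{eq:boundary}, it is
non-zero exactly when $g\Bb\in\Xb(w)$, and
$$\varphi(gb)=(w\lambda)(b)^{-1}\,\lambda(F(b))\,\varphi(g)=\mu(b)\,\varphi(g)
\qquad(b\in\Bb).$$
So $\Xb(w)$ is the non-vanishing locus of a section of the ample line bundle
$\LC(\mu)|_\Zb$ on the projective variety $\Zb$. It is therefore affine.
\end{proof}

\begin{remark}
The equality $\ell(wx)=\ell(w)+\ell(x)$ says that
$\langle\lambda,\alpha^\vee\rangle>0$ for all roots $\alpha>0$ with
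$w\alpha<0$. Together with $F^*\lambda-w\lambda\in C$, these are the
inequalities of Deligne and Lusztig. Proposition~\ref{prop:min} thus solves
them for every element of minimal length, whereas
\cite[Proposition 1.9]{He2} does so up to cyclic shift.
\end{remark}

\end{document}
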